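\documentclass[pra,twocolumn,aps]{revtex4-2}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newcommand{\Trb}{\mathrm{Tr}_{\mathrm{BM}}}

\begin{document}

\title{Effective description of quantum systems with linear and dispersive coupling to a thermal bosonic mode}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
J\"ager and Betzholz [arXiv:2305.03183] derived an effective Lindblad master equation for a quantum system coupled to a damped thermal bosonic mode. They assumed that the system-dependent frequency of the mode nearly commutes with the effective field. Here, we remove this assumption and determine when the mode can be eliminated. We give two explicit Lindblad equations, one for arbitrary thermal occupation and one for arbitrary dispersive coupling. Both include the non-Gaussian fluctuations of the photon number and are correct through third order. We prove that the error after a time $t$ is at most $C\delta(1+\delta\kappa t)$, where $\kappa$ is the linewidth of the mode and $\delta$ is an explicit function of the couplings and the occupation. The constant $C$ is the same for all system Hamiltonians, dimensions, and temperatures. Conversely, in the worst case every time-independent master equation has an error of order at least $\min\{1,\delta\}$. As examples, we calculate thermal shifts and linewidths in the Jaynes-Cummings model with a Stark term and the effect of thermal photons on optomechanical cooling.
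\end{abstract}

\maketitle

\section{Introduction}

A damped bosonic mode (BM) is one of the simplest tools for removing energy from a quantum system (QS). In optomechanics~\cite{Aspelmeyer} and in circuit quantum electrodynamics~\cite{Blais}, the two are coupled in two ways: the QS drives the mode, and it shifts the frequency of the mode. At microwave frequencies the mode also contains thermal photons. Their number fluctuates, and through the frequency shift these fluctuations dephase and heat the QS~\cite{Bertet,Clerk}. A theory of cooling in this regime has to treat both couplings together.

J\"ager \emph{et al.}~\cite{Jaeger2022} eliminated a BM at zero temperature by an operator-valued displacement $\hat\alpha$ and obtained a Lindblad equation for the QS alone. The method was later extended to quantum gases, again without thermal photons~\cite{Schmit}. J\"ager and Betzholz~\cite{JB} generalized it to a thermal occupation $\bar n>0$, provided that the commutator of $\hat\alpha$ with the frequency operator of the BM can be neglected. Their derivation is of second order and gives no error bound. The resulting equation does not contain the noise of the photon number.

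Rigorous bounds are available for linear coupling to a Gaussian bath~\cite{Nathan,Mozgunov}. The strongest ones known to us are the exponentially accurate, non-Lindblad equations of Ref.~\cite{Agerskov} and the Lindblad equation of Ref.~\cite{Pei}, whose error is of second order at all times under a mixing condition. These results use Wick's theorem or the vanishing of odd bath correlations. They do not cover a coupling to the photon number, whose third cumulant is $\bar n(\bar n+1)(2\bar n+1)$. Quadratic couplings have been treated by time-convolutionless expansions, without error bounds~\cite{Karasev}. General adiabatic elimination gives a Lindblad generator at second order if the QS is slow~\cite{Azouit}, while the second-order formulas for a fast QS do not guarantee positivity~\cite{Riva}. At fourth order, the Lindblad form can fail for every parametrization of the slow dynamics, and the counterexample is the thermal Jaynes-Cummings model~\cite{Tokieda}.

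This paper has two aims. (i)~We construct Lindblad equations for the full model of Ref.~\cite{JB}, with no commutator assumption and no secular approximation. They are correct through third order, which by Ref.~\cite{Tokieda} is the highest order possible in general. (ii)~We prove an error bound with a universal constant, together with a matching lower bound. This identifies, up to numerical factors, the parameter that decides whether a thermal mode can be eliminated.

Section~\ref{sec:model} introduces the model. Sections~\ref{sec:I} and~\ref{sec:II} present the two effective equations, each with an example. Section~\ref{sec:acc} states the bounds, and Sec.~\ref{sec:conc} concludes. The proofs are given in Appendixes~\ref{app:A}--\ref{app:D}.

\section{Theoretical model}
\label{sec:model}

We use the model and conventions of Ref.~\cite{JB}. The state of the QS and the BM evolves under
\begin{align}
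\mathcal L\hat\rho&=-i[\hat H,\hat\rho]+\kappa\{(\bar n+1)\mathcal D[\hat a]+\bar n\mathcal D[\hat a^\dagger]\}\hat\rho,\label{eq:L}\\
\hat H&=\hat H_S+\hat a^\dagger\hat\Omega_S\hat a+\hat a^\dagger\hat S+\hat S^\dagger\hat a,
\end{align}
with $\mathcal D[\hat O]\hat\rho=2\hat O\hat\rho\hat O^\dagger-\hat O^\dagger\hat O\hat\rho-\hat\rho\hat O^\dagger\hat O$. The QS has an arbitrary finite dimension $d$. The operators $\hat H_S$, $\hat\Omega_S$, and $\hat S$ are time independent, and the first two are Hermitian. We write
\begin{equation}
\hat\Omega_S=\omega+\hat X
\end{equation}
and call $\hat X$ the dispersive coupling. The real number $\omega$ is arbitrary, and the best choice is the center of the spectrum of $\hat\Omega_S$. The object to be approximated is the exact reduced dynamics
\begin{equation}
\Lambda_t\hat\rho_{\rm sys}=\Trb\big[e^{\mathcal Lt}(\hat\rho_{\rm sys}\otimes\hat\rho_{\rm th})\big],
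\end{equation}
where $\hat\rho_{\rm th}$ is the thermal state with occupation $\bar n$.

In Ref.~\cite{JB}, the stationary effective field solves
\begin{equation}
[\hat H_S,\hat\alpha]+(\hat\Omega_S-i\kappa)\hat\alpha+\hat S=0,
\label{eq:alpha}
\end{equation}
and the effective dissipator is $\kappa(\bar n+1)\mathcal D[\hat\alpha]+\kappa\bar n\mathcal D[\hat\alpha^\dagger]$. The assumption made there, $\|[\hat\Omega_S,\hat\alpha]\|\ll\|\hat\Omega_S+i\kappa\|\|\hat\alpha\|$, holds whenever $\|\hat X\|\ll\kappa$. However, it is not sufficient. In the limit $\hat S\to0$ that equation becomes unitary, whereas a two-level system with $\hat X=\chi\hat\sigma^z$ and small $\chi$ dephases at the rate $2\bar n(\bar n+1)\chi^2/\kappa$~\cite{Clerk}.

We will show that the accuracy of the elimination is controlled by $\delta=\min\{\delta_{\rm I},\delta_{\rm II}\}$, where
\begin{align}
\delta_{\rm I}&=\frac{(2\bar n+1)\|\hat S\|^2+\bar n(\bar n+1)\|\hat X\|^2}{\kappa^2},\label{eq:dI}\\
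\delta_{\rm II}&=\frac{\|\hat S\|^2}{\kappa^2}+\bar n .\label{eq:dII}
\end{align}
The first parameter can be small at any temperature, and the second at any dispersive coupling. Neither depends on $\hat H_S$. We count $\sqrt{\delta}$ as first order.

\section{Effective Lindblad master equation---arbitrary bosonic occupation}
\label{sec:I}

We begin with small $\delta_{\rm I}$. By the thermofield construction~\cite{Takahashi,deVega}, the thermal BM is exactly equivalent to two modes $j=1,2$ at zero temperature (Appendix~\ref{app:A}). With $n_1=\bar n+1$ and $n_2=\bar n$, their frequencies and couplings are
\begin{equation}
\begin{aligned}
\hat\Omega_1&=\omega+n_1\hat X,&\hat S_1&=\sqrt{n_1}\,\hat S,\\
\hat\Omega_2&=-\omega+n_2\hat X,&\hat S_2&=\sqrt{n_2}\,\hat S^\dagger .
\end{aligned}
\label{eq:defs}
\end{equation}
The QS Hamiltonian becomes $\hat H_0=\hat H_S+n_2\hat X$. In addition, the operator $\hat Y=\sqrt{n_1n_2}\,\hat X$ creates pairs with one quantum in each mode. These pairs represent the fluctuations of the photon number.

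We therefore need two effective fields $\hat\alpha_j$ and a pair amplitude $\hat\gamma$. With $j'=3-j$, the elimination condition~\eqref{eq:alpha} is replaced by
\begin{gather}
[\hat H_0,\hat\alpha_j]+(\hat\Omega_j-i\kappa)\hat\alpha_j+\hat S_j+\hat S_{j'}^\dagger\hat\gamma=0,\label{eq:el1}\\
[\hat H_0,\hat\gamma]+(\hat\Omega_1+\hat\Omega_2-2i\kappa)\hat\gamma+\hat Y\nonumber\\
{}+\hat S_1\hat\alpha_2+\hat S_2\hat\alpha_1=0.\label{eq:el2}
\end{gather}
These linear equations always have a unique solution.

When one member of a pair leaks out, the other stays behind for a random time $\tau$. During this time it rotates the QS by
\begin{equation}
\hat U_j(\tau)=e^{i\hat H_0\tau}e^{-i(\hat H_0+\hat\Omega_j)\tau}.
\end{equation}
It can also be absorbed by the QS, with the amplitude
\begin{equation}
\hat\lambda_j=-i\int_0^\infty\! dt\,e^{-\kappa t}e^{i\hat H_0t}\hat S_j^\dagger e^{-i(\hat H_0+\hat\Omega_j)t}.
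\label{eq:lambda}
\end{equation}
This is an advanced counterpart of the retarded field $\hat\alpha_j$. It mixes single-quantum and pair processes into the jump operators
\begin{equation}
\hat A_j=\hat\alpha_j+\hat\lambda_{j'}\hat\gamma,\qquad
\hat B_j=\hat\gamma-\hat\lambda_j^\dagger\hat\alpha_{j'} .
\label{eq:AB}
\end{equation}
The effective Liouvillian is
\begin{align}
\mathcal L_{\rm I}={}&-i[\hat H_{\rm eff},\,\cdot\,]+\kappa\sum_{j}\mathcal D[\hat A_j]\nonumber\\
&+\kappa\sum_{j}\int_0^\infty\! d\tau\,2\kappa e^{-2\kappa\tau}\,\mathcal D[\hat U_j(\tau)\hat B_j],
\label{eq:LI}
\end{align}
with the effective Hamiltonian
\begin{equation}
\hat H_{\rm eff}=\hat H_0+\frac12\big(\hat S_1^\dagger\hat\alpha_1+\hat S_2^\dagger\hat\alpha_2+\hat Y\hat\gamma+{\rm H.c.}\big).
\end{equation}
Equation~\eqref{eq:LI} is of Lindblad form for all parameters, and it acts on a Liouville space of dimension $d^2$ for every $\bar n$. The integrals are elementary in the eigenbases of $\hat H_0$ and $\hat H_0+\hat\Omega_j$.

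The earlier equations are special cases. For $\bar n=0$ we have $\hat\alpha_1=\hat\alpha$ and $\hat\alpha_2=\hat\gamma=0$, which gives exactly the equation of Ref.~\cite{Jaeger2022}. For $\hat X=0$, both $\hat\gamma$ and $\hat B_j$ are $O(\delta_{\rm I})$. Up to $O(\delta_{\rm I}^{3/2})$ we then have $\hat A_1=\hat\alpha_1=\sqrt{n_1}\hat\alpha$ and $\hat A_2=\hat\alpha_2=-\sqrt{n_2}\hat\alpha^\dagger$. Hence $\mathcal L_{\rm I}$ equals the thermal Liouvillian of Ref.~\cite{JB} up to $O(\kappa\delta_{\rm I}^2)$.

\subsection{Jaynes-Cummings model with a Stark term}

As an example, we take $\hat H_S=\omega_0\hat\sigma^z/2$, $\hat S=g\hat\sigma^-$, and $\hat\Omega_S=\omega_c+\chi\hat\sigma^z$. We keep $\bar n$ fixed and treat $g$ and $\chi$ as first order. Let $\Delta=\omega_c-\omega_0-2\bar n\chi$ and $z=\Delta-i\kappa$. To first order,
\begin{gather}
\hat\alpha_1=-\frac{\sqrt{n_1}\,g}{z}\hat\sigma^-,\qquad
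\hat\alpha_2=\frac{\sqrt{n_2}\,g}{z^*}\hat\sigma^+,\nonumber\\
\hat\lambda_1=-\frac{\sqrt{n_1}\,g}{z}\hat\sigma^+,\qquad
\hat\lambda_2=\frac{\sqrt{n_2}\,g}{z^*}\hat\sigma^-,
\label{eq:first}
\end{gather}
and $\hat\gamma=\hat Y/(2i\kappa)$. One iteration of Eq.~\eqref{eq:el1}, inserted into Eq.~\eqref{eq:AB}, shows that each $\hat A_j$ is the first-order $\hat\alpha_j$ times the same factor $1+n_1\chi/z+n_2\chi/z^*$. The rates of emission and absorption, through third order, are thus
\begin{equation}
\frac{\Gamma_\downarrow}{\bar n+1}=\frac{\Gamma_\uparrow}{\bar n}
=\frac{2\kappa g^2}{[\omega_c-\omega_0-(4\bar n+1)\chi]^2+\kappa^2}.
\label{eq:rates}
\end{equation}
The resonance has a thermal shift $4\bar n\chi$, twice the mean Stark shift. It is absent from the rates obtained with Eq.~\eqref{eq:alpha}.

The ratio of the two rates provides a check. The state proportional to $[\bar n/(\bar n+1)]^{\hat a^\dagger\hat a+\hat\sigma^+\hat\sigma^-}$ is exactly stationary under Eq.~\eqref{eq:L}, in agreement with Eq.~\eqref{eq:rates}. Without the advanced fields $\hat\lambda_j$, the ratio would be wrong at first order in $\chi$.

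The operators $\hat B_j$ are diagonal and cause pure dephasing. Iterating Eq.~\eqref{eq:el2} once, we find that the coherence decays at the rate $(\Gamma_\uparrow+\Gamma_\downarrow)/2+\Gamma_\phi$, where, through third order,
\begin{equation}
\Gamma_\phi=\frac{2\bar n(\bar n+1)}{\kappa}\left[\chi-\frac{g^2\Delta(\Delta^2+3\kappa^2)}{(\Delta^2+\kappa^2)^2}\right]^2 .
\end{equation}
The leading term is the known shot-noise rate~\cite{Bertet,Clerk}. The cross term describes the interference of the two couplings at any detuning.

\section{Effective Lindblad master equation---arbitrary dispersive coupling}
\label{sec:II}

We now turn to small $\delta_{\rm II}$, where $\|\hat X\|$ may exceed $\kappa$ by any amount. Thermal photons are then rare, but a single one can change the state of the QS completely. They enter the mode at the rate $2\kappa\bar n$ and stay for a random time $\tau$. With $\hat\alpha$ from Eq.~\eqref{eq:alpha} and
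\begin{equation}
\hat U(\tau)=e^{i\hat H_S\tau}e^{-i(\hat H_S+\hat\Omega_S)\tau},
\end{equation}
the effective Liouvillian is
\begin{align}
\mathcal L_{\rm II}={}&-i\big[\hat H_S+\tfrac12(\hat\alpha^\dagger\hat S+\hat S^\dagger\hat\alpha),\,\cdot\,\big]+\kappa\mathcal D[\hat\alpha]\nonumber\\
&+\kappa\bar n\int_0^\infty\! d\tau\,2\kappa e^{-2\kappa\tau}\,\mathcal D[\hat U(\tau)].
\label{eq:LII}
\end{align}
The new term is of order $\kappa\bar n$ when $\|\hat X\|\gtrsim\kappa$. The thermal dissipators of Ref.~\cite{JB} are of order $\bar n\|\hat S\|^2/\kappa$ and belong to the next order in $\delta_{\rm II}$.

\subsection{Cavity cooling of a mechanical oscillator}

The optomechanical setup of Ref.~\cite{JB} has $\hat H_S=\omega_0\hat b^\dagger\hat b$, $\hat\Omega_S=-\Delta+g(\hat b+\hat b^\dagger)$, and $\hat S=\eta$, where $\Delta$ now denotes the laser detuning. Here $\delta_{\rm II}=\eta^2/\kappa^2+\bar n$. The bound of Sec.~\ref{sec:acc} therefore holds for every $g$ and every truncation of the oscillator, with the same constant.

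Up to a phase, $\hat U(\tau)$ displaces the oscillator by $g(1-e^{i\omega_0\tau})/\omega_0$. Apart from a static force, the kicks add phonons at the rate $2R_{\rm th}$, where
\begin{equation}
R_{\rm th}=\frac{2\kappa\bar n g^2}{4\kappa^2+\omega_0^2}.
\end{equation}
For an estimate of the cooling limit, we adopt the additional weak-coupling and rotating-wave approximations of Ref.~\cite{JB}. They turn $\kappa\mathcal D[\hat\alpha]$ into $R_-\mathcal D[\hat b]+R_+\mathcal D[\hat b^\dagger]$, with the standard rates~\cite{WilsonRae,Marquardt}
\begin{equation}
R_\mp=\frac{\kappa g^2\eta^2}{(\Delta^2+\kappa^2)[(\Delta\pm\omega_0)^2+\kappa^2]}.
\end{equation}
The stationary phonon number is $\bar m=(R_++R_{\rm th})/(R_--R_+)$. For $-\Delta=\omega_0\gg\kappa$ this gives
\begin{equation}
\bar m\approx\frac{\kappa^2}{4\omega_0^2}+\frac{2\kappa^2}{\eta^2}\,\bar n .
\end{equation}
In the same approximations, the thermal equation of Ref.~\cite{JB} has $\bar n$ in place of the last term. For the driving strength $\eta=0.1\kappa$ used there, the two thermal contributions differ by a factor of 200.

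\section{Accuracy of the effective description}
\label{sec:acc}

We measure errors in the diamond norm $\|\cdot\|_\diamond$. It bounds the trace-norm error for every initial state, including states entangled with an ancilla.

\begin{theorem}
\label{th:1}
There is a numerical constant $C$ such that, for every model of Sec.~\ref{sec:model}, for $\nu={\rm I},{\rm II}$, and for all $t_0,t\geq0$,
\begin{equation}
\|\Lambda_{t_0+t}-e^{\mathcal L_\nu t}\Lambda_{t_0}\|_\diamond\leq C\delta_\nu(1+\delta_\nu\kappa t).
\label{eq:bound}
\end{equation}
The bound remains true if a Lindblad generator $\mathcal L_S$ acting on the QS alone is added to both $\mathcal L$ and $\mathcal L_\nu$, and $\|\mathcal L_S\|_\diamond/\kappa$ is added to $\delta_\nu$.
\end{theorem}

For $t_0=0$, Eq.~\eqref{eq:bound} compares the effective and the exact dynamics directly. The error is $O(\delta_\nu)$ on the whole time scale $1/(\delta_\nu\kappa)$ of the induced dissipation. This is why the third order is needed: omitting it would change the generator by up to $O(\delta_\nu^{3/2}\kappa)$, which accumulates to $O(\sqrt{\delta_\nu})$. The theorem also covers the equation of Ref.~\cite{Jaeger2022} for arbitrary $\hat\Omega_S$, and that of Ref.~\cite{JB} for scalar $\hat\Omega_S$.

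The freedom in $t_0$ gives control of the steady state. Suppose that $e^{\mathcal L_\nu t_{\rm mix}}$ reduces the trace distance between any two states by at least a factor of two. Let $E(t)=\|\Lambda_t\hat\rho-e^{\mathcal L_\nu t}\hat\rho\|_1$ and $b=C\delta_\nu(1+\delta_\nu\kappa t_{\rm mix})$. Equation~\eqref{eq:bound} gives $E(t)\leq b$ for $t\leq t_{\rm mix}$, and $E(t+t_{\rm mix})\leq b+E(t)/2$ for all $t$. Hence
\begin{equation}
\sup_{t\geq0}\|\Lambda_t\hat\rho-e^{\mathcal L_\nu t}\hat\rho\|_1\leq2C\delta_\nu(1+\delta_\nu\kappa t_{\rm mix}).
\end{equation}
This hypothesis concerns only the effective equation.

The next result shows that no further regime of validity has been missed.

\begin{theorem}
\label{th:2}
There is a numerical constant $c>0$ with the following property. Fix $\kappa>0$ and $\bar n,s,x\geq0$, and evaluate $\delta$ at $\|\hat S\|=s$ and $\|\hat X\|=x$. Then there is a two-level QS with $\|\hat S\|\leq s$ and $\|\hat X\|\leq x$ such that every time-independent linear generator $\mathcal M$, of Lindblad form or not, satisfies
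\begin{equation}
\max_{\kappa t=1,2}\|\Lambda_t-e^{\mathcal Mt}\|_\diamond\geq c\min\{1,\delta\}.
\end{equation}
\end{theorem}

Together, the two theorems determine the worst-case error of the best time-independent master equation on the interval $0\leq\kappa t\leq2\max\{1,1/\delta\}$. It equals $\min\{1,\delta\}$ up to numerical factors, for all temperatures and coupling strengths, and it is attained by $\mathcal L_{\rm I}$ or $\mathcal L_{\rm II}$. Particular systems can, of course, be described more accurately than the worst case.

\section{Conclusions}
\label{sec:conc}

We have eliminated a thermal bosonic mode whose frequency is an arbitrary operator of the quantum system. Besides the effective field of Refs.~\cite{Jaeger2022,JB}, this requires a pair amplitude, which carries the photon-number noise, and an advanced field, which brings the third order into Lindblad form. The resulting equations have the smallest possible worst-case error up to a constant. In the examples, the new terms shift the thermal resonance, broaden the line, and can dominate the cooling limit.

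Our results concern one mode and time-independent couplings, and we have not evaluated the constant $C$. Although $C$ does not depend on the dimension, the norms in $\delta$ grow with the particle number for collective couplings. Bounds for local observables in the thermodynamic limit, and for several modes that scatter into each other, are natural next steps.

\appendix

\section{Mapping onto modes at zero temperature}
\label{app:A}

In the appendixes we set $\kappa=1$ and omit hats. All generators are at most quadratic in the mode operators and have bounded QS coefficients. We use the standard fact that such generators define completely positive, trace-preserving semigroups under which the mean number of quanta stays finite~\cite{Chebotarev}.

\emph{Case I.} We add an auxiliary mode $\tilde a$ and introduce modes $c_1,c_2$ by
\begin{equation}
a=\sqrt{n_1}c_1+\sqrt{n_2}c_2^\dagger,\qquad
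\tilde a=\sqrt{n_1}c_2+\sqrt{n_2}c_1^\dagger .
\end{equation}
In the vacuum of $c_1$ and $c_2$, the mode $a$ is in the state $\rho_{\rm th}$. The adjoint dissipator is $\mathcal D^*[c]O=[c^\dagger,O]c+c^\dagger[O,c]$. For an operator $O$ of the QS and of $a$, it gives
\begin{align}
\mathcal D^*[c_1]O&=n_1\mathcal D^*[a]O-\sqrt{n_1n_2}\,F,\nonumber\\
\mathcal D^*[c_2]O&=n_2\mathcal D^*[a^\dagger]O+\sqrt{n_1n_2}\,F,
\end{align}
where $F=[a^\dagger,O]\tilde a^\dagger+\tilde a[O,a]$. Thus $\mathcal D[c_1]+\mathcal D[c_2]$ reproduces the thermal damping of $a$. We may also subtract $\omega\tilde a^\dagger\tilde a$ from $H$ without affecting $O$. Since $a^\dagger a-\tilde a^\dagger\tilde a=c_1^\dagger c_1-c_2^\dagger c_2$, the Hamiltonian becomes $H_0+\sum_j\Omega_jc_j^\dagger c_j+V$, with
\begin{equation}
V=c_1^\dagger S_1+c_2^\dagger S_2+c_1^\dagger c_2^\dagger Y+{\rm H.c.}
\end{equation}

\emph{Case II.} We use the same definitions with $n_1=1$ and $n_2=0$, so that $c_1=a$ and $c_2$ is idle. The thermal part of the damping is kept as a separate term $\mathcal P=\bar n(\mathcal D[c_1]+\mathcal D[c_1^\dagger])$, and $c_1$ is initially thermal.

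In case I we put $\mathcal P=0$. In either case, $\mathcal L_S$ is included in $\mathcal P$ if present. The Liouvillian is then $\mathcal L=\mathcal L_0+\mathcal V+\mathcal P$, where
\begin{gather}
\mathcal L_0\rho=-i(K_0\rho-\rho K_0^\dagger)+\mathcal C\rho,\qquad\mathcal V\rho=-i[V,\rho],\nonumber\\
K_0=H_0+\sum_j(\Omega_j-i)c_j^\dagger c_j,\quad\mathcal C\rho=2\sum_jc_j\rho c_j^\dagger .
\end{gather}
From here on, $\Trb$ is the trace over both modes.

We write $N=\sum_jc_j^\dagger c_j$ and $\epsilon=\sqrt{\delta_\nu}$, so that
\begin{equation}
\|S_1\|^2+\|S_2\|^2+\|Y\|^2\leq\epsilon^2 .
\end{equation}
We may assume $\epsilon\leq1/4$, because the left side of Eq.~\eqref{eq:bound} is at most 2. The symbol $O(\epsilon^k)$ denotes a term whose operator norm, or diamond norm for a map, is at most a numerical constant times $\epsilon^k$. No bound on $H_0$ or $\Omega_j$ is assumed.

\section{Derivation of the effective master equations}
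\label{app:B}

Let $J\psi=\psi\otimes|00\rangle$, $\mathcal E\rho=J\rho J^\dagger$, $\mathcal H=-i[H_0,\,\cdot\,]$, and $\mathcal U_t=e^{\mathcal Ht}$. We construct a map $\mathcal K$ from QS operators to joint operators such that
\begin{equation}
\mathcal L\mathcal K-\mathcal K\mathcal L_\nu=O(\epsilon^4).
\label{eq:inv}
\end{equation}
This is an approximate form of the invariance condition of Refs.~\cite{Azouit,Tokieda}. All joint operators in this appendix are supported on $N\leq10$, where $V$ and $\mathcal V$ are $O(\epsilon)$ and $\mathcal P$ is $O(\epsilon^2)$.

We call a block $Z\otimes|\mathbf m\rangle\langle\mathbf m'|$ in the Fock basis diagonal if $\mathbf m=\mathbf m'$ and off-diagonal otherwise. The maps $\mathcal L_0$, $\mathcal C$, and $\mathcal P$ conserve $\mathbf m-\mathbf m'$. The map $\mathcal V$ sends diagonal blocks to off-diagonal ones.

\subsection{Two lemmas}

\begin{lemma}
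\label{lem:1}
On $N\leq10$ the limit $\Pi\rho=\lim_{t\to\infty}\mathcal U_{-t}[J^\dagger(e^{\mathcal L_0t}\rho)J]$ exists, and
\begin{equation}
\|e^{\mathcal L_0t}(1-\mathcal E\Pi)\|_\diamond\leq{\rm const}\times e^{-t}.
\label{eq:relax}
\end{equation}
Moreover, $\Pi\mathcal E=1$, $\Pi$ annihilates off-diagonal blocks, and for one quantum in mode $j$,
\begin{equation}
\Pi(Z\otimes|1_j\rangle\langle1_j|)=\Pi_jZ:=\int_0^\infty\! d\tau\,2e^{-2\tau}U_jZU_j^\dagger .
\label{eq:Pij}
\end{equation}
\end{lemma}

\begin{proof}
It suffices to consider states, possibly with an ancilla. Let $\rho_t=e^{\mathcal L_0t}\rho$ and $\sigma_t=J^\dagger\rho_tJ$. The weight $p$ outside the vacuum obeys $p\leq\langle N\rangle_t\leq10e^{-2t}$. Hence $\|\rho_t-\mathcal E\sigma_t\|_1\leq2\sqrt p+p$. Next,
\begin{equation}
\dot\sigma_t=\mathcal H\sigma_t+J^\dagger(\mathcal C\rho_t)J,
\end{equation}
and the last term is positive with trace at most $20e^{-2t}$. Thus $\mathcal U_{-t}\sigma_t$ converges, with an error of at most $10e^{-2t}$. Together with $e^{\mathcal L_0t}\mathcal E=\mathcal E\mathcal U_t$, this proves Eq.~\eqref{eq:relax}. Off-diagonal blocks never reach the vacuum block. Integrating the equation for $\sigma_t$ with one initial quantum gives Eq.~\eqref{eq:Pij}.
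\end{proof}

For a map $\mathcal Z$ from QS operators to joint operators, define
\begin{equation}
\mathcal G[\mathcal Z]=\int_0^\infty\! dt\,e^{\mathcal L_0t}(1-\mathcal E\Pi)\mathcal Z\,\mathcal U_{-t}.
\end{equation}
By Lemma~\ref{lem:1}, $\mathcal G[\mathcal Z]$ is of the same order as $\mathcal Z$. Differentiating the integrand shows that
\begin{equation}
\mathcal L_0\mathcal G[\mathcal Z]-\mathcal G[\mathcal Z]\mathcal H=-(1-\mathcal E\Pi)\mathcal Z .
\label{eq:G}
\end{equation}

\begin{lemma}
\label{lem:2}
Let $\mathcal L'=\mathcal L_0+\mathcal V+O(\epsilon^2)$ and $\mathcal M=\mathcal H+O(\epsilon^2)$. Suppose that
\begin{equation}
\mathcal L'\mathcal K-\mathcal K\mathcal M=\mathcal Z_2+\mathcal Z_3+O(\epsilon^4),
\end{equation}
where $\mathcal Z_k=O(\epsilon^k)$ and $\Pi\mathcal Z_2=0$. Suppose also that, for some $\mathcal F=O(\epsilon^3)$ acting on the QS,
\begin{equation}
\Pi(\mathcal Z_3+\mathcal V\mathcal G[\mathcal Z_2])=\mathcal F\mathcal H-\mathcal H\mathcal F+O(\epsilon^4).
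\label{eq:solv}
\end{equation}
Then there is $\mathcal K'=\mathcal K+O(\epsilon^2)$ with $\mathcal L'\mathcal K'-\mathcal K'\mathcal M=O(\epsilon^4)$.
\end{lemma}

\begin{proof}
Put $\mathcal Z'=\mathcal Z_3+\mathcal V\mathcal G[\mathcal Z_2]$ and
\begin{equation}
\mathcal K'=\mathcal K+\mathcal G[\mathcal Z_2]+\mathcal G[\mathcal Z']+\mathcal E\mathcal F .
\end{equation}
By Eq.~\eqref{eq:G}, and up to $O(\epsilon^4)$, the three added terms change the residual by $-\mathcal Z_2+\mathcal V\mathcal G[\mathcal Z_2]$, by $-(1-\mathcal E\Pi)\mathcal Z'$, and by $\mathcal E(\mathcal H\mathcal F-\mathcal F\mathcal H)$, respectively. The new residual is $\mathcal E(\Pi\mathcal Z'+\mathcal H\mathcal F-\mathcal F\mathcal H)+O(\epsilon^4)$.
\end{proof}

\subsection{Evolution between jumps}

We first leave out $\mathcal P$ and treat the non-Hermitian Hamiltonian $K=K_0+V$, in the spirit of the effective-operator method~\cite{Reiter}. Let $Q$ project onto the Fock states $|10\rangle,|01\rangle,|11\rangle$, and let $Q'=1-Q-JJ^\dagger$. Note that $VJ=QVJ$ and $\|VJ\|\leq\epsilon$. For
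\begin{equation}
W=|10\rangle\alpha_1+|01\rangle\alpha_2+|11\rangle\gamma,
\end{equation}
Eqs.~\eqref{eq:el1} and~\eqref{eq:el2} read $QKQW-WH_0=-VJ$. On the range of $Q$ we have $\|e^{-iQKQt}\|\leq e^{-t}$. The solution is therefore unique and given by
\begin{equation}
W=-i\int_0^\infty\! dt\,e^{-iQKQt}VJe^{iH_0t},\qquad\|W\|\leq\epsilon .
\end{equation}
With $h_0=H_0+J^\dagger VW$, we obtain
\begin{equation}
K(J+W)-(J+W)h_0=Q'VW-WJ^\dagger VW .
\end{equation}

For $J^\dagger R=0$, the operator $\mathsf g[R]=-i\int_0^\infty dt\,e^{-iK_0t}Re^{iH_0t}$ satisfies $\|\mathsf g[R]\|\leq\|R\|$ and $K_0\mathsf g[R]-\mathsf g[R]H_0=-R$. We set
\begin{equation}
W_2=\mathsf g[Q'VW],\qquad W_3=\mathsf g[VW_2-WJ^\dagger VW].
\end{equation}
The second definition is allowed because $W_2=Q'W_2$ implies $J^\dagger VW_2=0$. Then $W_k=O(\epsilon^k)$, and $T_0=J+W+W_2+W_3$ obeys
\begin{equation}
KT_0=T_0h_0+O(\epsilon^4).
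\label{eq:T0}
\end{equation}

Let $G=T_0^\dagger T_0-1=O(\epsilon^2)$. Since $W^\dagger W_2=0$, we have $T_0^\dagger NT_0=W^\dagger NW+O(\epsilon^4)$. Evaluating $T_0^\dagger(K-K^\dagger)T_0$ with Eq.~\eqref{eq:T0} and $K-K^\dagger=-2iN$ gives
\begin{equation}
h_0-h_0^\dagger+[G,H_0]=-2iW^\dagger NW+O(\epsilon^4).
\label{eq:norm}
\end{equation}
In particular, $[G,H_0]=O(\epsilon^2)$ however large $H_0$ is. It follows that
\begin{equation}
h_0\big(1-\tfrac12G\big)=\big(1-\tfrac12G\big)\big(h_0+\tfrac12[G,H_0]\big)+O(\epsilon^4).
\end{equation}
By Eq.~\eqref{eq:norm}, the last bracket is $H_{\rm eff}-iW^\dagger NW+O(\epsilon^4)$. Furthermore, $\|\lambda_j\|\leq\epsilon$, and the cross terms in $A_{j'}^\dagger A_{j'}+B_j^\dagger B_j$ cancel, so that
\begin{equation}
\sum_j(A_j^\dagger A_j+B_j^\dagger B_j)=W^\dagger NW+O(\epsilon^4).
\end{equation}
Therefore $T=T_0(1-G/2)$ satisfies $KT=Th+O(\epsilon^4)$, with
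\begin{equation}
h=H_{\rm eff}-i\sum_j(A_j^\dagger A_j+B_j^\dagger B_j).
\end{equation}

\subsection{Jump terms}

Let $\mathcal M$ be the generator~\eqref{eq:LI}, built with the $n_j$ of the case at hand. It can be written as $\mathcal M\rho=-i(h\rho-\rho h^\dagger)+\mathcal C_{\rm eff}\rho$, where
\begin{equation}
\mathcal C_{\rm eff}\rho=2\sum_j[A_j\rho A_j^\dagger+\Pi_j(B_j\rho B_j^\dagger)].
\end{equation}
Define $\mathcal T\rho=T\rho T^\dagger$ and $\mathcal W\rho=W\rho J^\dagger+J\rho W^\dagger$. Then $\mathcal T=\mathcal E+\mathcal W+O(\epsilon^2)$, and the previous subsection gives
\begin{equation}
(\mathcal L_0+\mathcal V)\mathcal T-\mathcal T\mathcal M=\mathcal C\mathcal T-\mathcal T\mathcal C_{\rm eff}+O(\epsilon^4).
\end{equation}
We have $c_jT=c_j(W+W_2)+O(\epsilon^3)$ and $c_{j'}W=J\alpha_{j'}+|1_j\rangle\gamma$. Consequently,
\begin{equation}
\mathcal C_2\rho:=\Pi\mathcal C(W\rho W^\dagger)=2\sum_j[\alpha_j\rho\alpha_j^\dagger+\Pi_j(\gamma\rho\gamma^\dagger)],
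\end{equation}
and the residual equals $\mathcal Z_2+\mathcal Z_3+O(\epsilon^4)$ with
\begin{align}
\mathcal Z_2\rho={}&(1-\mathcal E\Pi)\mathcal C(W\rho W^\dagger),\\
\mathcal Z_3\rho={}&\mathcal C(W_2\rho W^\dagger+W\rho W_2^\dagger)-\mathcal W\mathcal C_2\rho\nonumber\\
&-\mathcal E(\mathcal C_{\rm eff}-\mathcal C_2)\rho .
\end{align}
Clearly $\Pi\mathcal Z_2=0$. It remains to verify Eq.~\eqref{eq:solv}.

The first line of $\mathcal Z_3$ is off-diagonal. With $Z_j=\gamma\rho\alpha_{j'}^\dagger$, Eq.~\eqref{eq:AB} then yields
\begin{equation}
\Pi\mathcal Z_3\rho=-2\sum_j[\lambda_jZ_j-\Pi_j(Z_j\lambda_j)+{\rm H.c.}]+O(\epsilon^4),
\label{eq:PiZ3}
\end{equation}
where H.c. is taken for Hermitian $\rho$ and extended linearly.

The diagonal part of $\mathcal Z_2$ does not contribute to $\Pi\mathcal V\mathcal G[\mathcal Z_2]$. The off-diagonal part is $2\sum_jZ_j\otimes|1_j\rangle\langle00|+{\rm H.c.}$ Under $e^{\mathcal L_0t}$, the coefficient $Z_j$ evolves into
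\begin{equation}
Z_j(t)=e^{-t}e^{-i(H_0+\Omega_j)t}Z_je^{iH_0t}.
\end{equation}
The diagonal blocks of $\mathcal V(Z\otimes|1_j\rangle\langle00|)$ are $-iS_j^\dagger Z$ in the vacuum and $iZS_j^\dagger$ in the state $|1_j\rangle$. Hence
\begin{gather}
\Pi\mathcal V\mathcal G[\mathcal Z_2]=2\sum_j\int_0^\infty\! dt\,\mathcal R_{j,t}\,\mathcal U_{-t}+{\rm H.c.},\label{eq:R}\\
\mathcal R_{j,t}\rho=-iS_j^\dagger Z_j(t)+i\Pi_j\big(Z_j(t)S_j^\dagger\big).
\end{gather}

For any map $\mathcal R$ on the QS, differentiating $\mathcal U_{-u}\mathcal R\,\mathcal U_{u-t}$ with respect to $u$ gives
\begin{gather}
\mathcal R\,\mathcal U_{-t}-\mathcal U_{-t}\mathcal R=\mathcal F_t\mathcal H-\mathcal H\mathcal F_t,\nonumber\\
\mathcal F_t=-\int_0^t\! du\,\mathcal U_{-u}\mathcal R\,\mathcal U_{u-t}.
\end{gather}
Since $\|\mathcal R_{j,t}\|_\diamond\leq2\epsilon^3e^{-t}$, we may move $\mathcal U_{-t}$ to the left in Eq.~\eqref{eq:R}. The price is a term $\mathcal F\mathcal H-\mathcal H\mathcal F$ with $\mathcal F=O(\epsilon^3)$, which Eq.~\eqref{eq:solv} allows. By Eq.~\eqref{eq:lambda},
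\begin{align}
\int_0^\infty\! dt\,\mathcal U_{-t}\mathcal R_{j,t}\rho&=\lambda_jZ_j+E_j,\nonumber\\
E_j&=i\int_0^\infty\! dt\,\mathcal U_{-t}\Pi_j\big(Z_j(t)S_j^\dagger\big).
\end{align}
Comparing with Eq.~\eqref{eq:PiZ3}, we only need to show that $E_j=-\Pi_j(Z_j\lambda_j)+O(\epsilon^4)$.

Write $e^{-i(H_0+\Omega_j)t}=e^{-iH_0t}U_j(t)$ in $Z_j(t)$ and in $\lambda_j$, and let $\omega_1=\omega$, $\omega_2=-\omega$. If every $U_j(t)$ is replaced by the phase $e^{-i\omega_jt}$, then $\Pi_j$ becomes the identity. Both $E_j$ and $-\Pi_j(Z_j\lambda_j)$ then reduce to
\begin{equation}
i\int_0^\infty\! dt\,e^{-(1+i\omega_j)t}Z_j\,e^{iH_0t}S_j^\dagger e^{-iH_0t}.
\end{equation}
Because $\|U_j(t)-e^{-i\omega_jt}\|\leq\min\{2,n_j\|X\|t\}$, the error of this replacement is at most a constant times
\begin{equation}
\mu_j\|\alpha_{j'}\|\,\|S_j\|\,\|\gamma\|,\qquad\mu_j=\min\{1,n_j\|X\|\}.
\end{equation}
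Equation~\eqref{eq:el1} gives $\|\alpha_{j'}\|\leq\|S_{j'}\|+\|S_j\|\|\gamma\|$, and Eq.~\eqref{eq:defs} gives $n_j\|X\|\|S_{j'}\|=\|Y\|\|S_j\|$. Thus $\mu_j\|\alpha_{j'}\|\leq2\epsilon^2$, and the error is $O(\epsilon^4)$.

This proves Eq.~\eqref{eq:solv}. Lemma~\ref{lem:2} now provides a map $\mathcal K=\mathcal E+\mathcal W+O(\epsilon^2)$ with $(\mathcal L_0+\mathcal V)\mathcal K-\mathcal K\mathcal M=O(\epsilon^4)$.

\subsection{Thermal pumping and dissipation of the QS}

We now restore $\mathcal P$ and add $\Pi\mathcal P\mathcal E$ to $\mathcal M$. For the thermal pump this term is $2\bar n(\Pi_1-1)$, which is the second line of Eq.~\eqref{eq:LII}. For $\mathcal L_S$ it is $\mathcal L_S$ itself. In all cases, therefore, $\mathcal M+\Pi\mathcal P\mathcal E=\mathcal L_\nu$. The residual becomes $\mathcal Z_2+\mathcal Z_3+O(\epsilon^4)$ with
\begin{equation}
\mathcal Z_2=(1-\mathcal E\Pi)\mathcal P\mathcal E,\qquad
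\mathcal Z_3=\mathcal P\mathcal W-\mathcal W\Pi\mathcal P\mathcal E .
\end{equation}
Here $\mathcal Z_2$ is diagonal and $\mathcal Z_3$ is off-diagonal, so Eq.~\eqref{eq:solv} holds with $\mathcal F=0$. A second application of Lemma~\ref{lem:2} gives Eq.~\eqref{eq:inv}, still with
\begin{equation}
\mathcal K=\mathcal E+\mathcal W+O(\epsilon^2).
\label{eq:Kform}
\end{equation}

\section{Proof of the error bound}
\label{app:C}

In this appendix the number of quanta is unrestricted, and an ancilla is understood. Let $P=JJ^\dagger$.

\subsection{Coherences with the vacuum}

We first show that every operator $Z=(1-P)ZP$ obeys
\begin{equation}
\|\Trb\,e^{\mathcal Lt}Z\|_1\leq{\rm const}\times\epsilon\,\|N^{1/2}Z\|_1 .
\label{eq:slip}
\end{equation}
By continuity, we may assume that $Z$ contains finitely many quanta. The operator $Z_u=e^{\mathcal L_0u}Z=e^{-iK_0u}Ze^{iH_0u}$ is off-diagonal, so $\Trb Z_u=0$. For $m\geq1$ we have $\sqrt m\,e^{-mu}\leq u^{-1/2}e^{-u/2}$, and thus
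\begin{equation}
\|NZ_u\|_1\leq u^{-1/2}e^{-u/2}\|N^{1/2}Z\|_1 .
\end{equation}
The maps $\mathcal V$ and $\mathcal P$ are at most quadratic in the mode operators, and $Z_u=(1-P)Z_uP$. Hence $\|(\mathcal V+\mathcal P)Z_u\|_1\leq{\rm const}\times\epsilon\|NZ_u\|_1$. Equation~\eqref{eq:slip} now follows from
\begin{equation}
e^{\mathcal Lt}Z=Z_t+\int_0^t\! du\,e^{\mathcal L(t-u)}(\mathcal V+\mathcal P)Z_u .
\end{equation}
The same bound holds for $Z^\dagger$.

\subsection{Evolution from the vacuum}

Both $e^{\mathcal Lt}$ and $e^{\mathcal L_\nu t}$ are contractions. Therefore Eq.~\eqref{eq:inv} implies
\begin{align}
e^{\mathcal Lt}\mathcal K-\mathcal Ke^{\mathcal L_\nu t}&=\int_0^t\! du\,e^{\mathcal L(t-u)}(\mathcal L\mathcal K-\mathcal K\mathcal L_\nu)e^{\mathcal L_\nu u}\nonumber\\
&=O(\epsilon^4t).
\end{align}
By Eq.~\eqref{eq:Kform}, $\Trb\,\mathcal K=1+O(\epsilon^2)$. By Eq.~\eqref{eq:slip}, $\Trb\,e^{\mathcal Lt}\mathcal W=O(\epsilon^2)$. Combining these estimates, we find
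\begin{equation}
\Trb\,e^{\mathcal Lt}\mathcal E=e^{\mathcal L_\nu t}+O(\epsilon^2+\epsilon^4t).
\label{eq:vac}
\end{equation}

\subsection{Restarting at time $t_0$}

Along the exact evolution, the Cauchy-Schwarz inequality gives
\begin{gather}
\sum_j|\langle S_j^\dagger c_j\rangle|\leq\epsilon\langle N\rangle^{1/2},\nonumber\\
|\langle Yc_1c_2\rangle|\leq\epsilon\big(\langle N\rangle^{1/2}+\langle N\rangle\big).
\end{gather}
These terms enter $d\langle N\rangle/dt$ with factors 2 and 4. The damping contributes $-2\langle N\rangle$, and $\mathcal P$ contributes at most $2\epsilon^2$. For $\epsilon\leq1/4$, we obtain
\begin{equation}
\frac{d\langle N\rangle}{dt}\leq-\langle N\rangle+6\epsilon\langle N\rangle^{1/2}+2\epsilon^2 .
\end{equation}
Initially $\langle N\rangle\leq\epsilon^2$ in both cases. Hence $\langle N\rangle\leq49\epsilon^2$ at all times.

Let $\rho$ be the joint state at time $t_0$, and put $Z=(1-P)\rho P$. The bound on $\langle N\rangle$ gives $\|N^{1/2}Z\|_1\leq7\epsilon$ and, in trace norm,
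\begin{equation}
\rho=\mathcal E\,\Trb\,\rho+Z+Z^\dagger+O(\epsilon^2).
\end{equation}
We apply $\Trb\,e^{\mathcal Lt}$ and use Eqs.~\eqref{eq:slip} and~\eqref{eq:vac}. The result is
\begin{equation}
\Trb\,e^{\mathcal Lt}\rho=e^{\mathcal L_\nu t}\,\Trb\,\rho+O(\epsilon^2+\epsilon^4t),
\end{equation}
which proves Theorem~\ref{th:1}. \hfill$\square$

\section{Proof of the lower bound}
\label{app:D}

Suppose that $\|\Lambda_t-e^{\mathcal Mt}\|_\diamond\leq E\leq1$ for $t=1,2$. The semigroup property gives
\begin{equation}
\|\Lambda_2-\Lambda_1^2\|_\diamond\leq E+E(2+E)\leq4E .
\label{eq:defect}
\end{equation}
We bound the left side from below for a two-level system with $H=\theta\sigma^z\xi/2$, in two cases:

(a) $\xi=a+a^\dagger$, that is, $S=\theta\sigma^z/2$ and $\Omega_S=0$;

(b) $\xi=a^\dagger a$, that is, $X=\theta\sigma^z/2$ and $S=\omega=0$.

In both cases the thermal damping acts on the distribution of $\xi$ as a stationary classical Markov process. It is an Ornstein-Uhlenbeck process in (a) and a birth-death process in (b). By the Feynman-Kac formula, $\Lambda_t$ multiplies the coherence of the QS by
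\begin{equation}
f(t)=\mathbb E\exp\Big[-i\theta\int_0^t\! du\,\xi(u)\Big].
\end{equation}
Thus $\|\Lambda_2-\Lambda_1^2\|_\diamond\geq|f(2)-f(1)^2|$. Subtracting the mean of $\xi$ does not change this modulus, so we take $\xi$ to be centered.

Write $\mathbb E\,\xi(t)\xi(0)=ve^{-r|t|}$ and $\mathbb E\,\xi^4=\ell^2v$. The Gaussian and geometric stationary distributions give
\begin{align}
\text{(a)}\quad&v=2\bar n+1,&&r=1,&&\ell^2=3v,\nonumber\\
\text{(b)}\quad&v=\bar n(\bar n+1),&&r=2,&&\ell^2=1+9v .
\end{align}
In both cases $v\leq\ell^2$ and $\mathbb E|\xi|^3\leq\ell v$.

Let $I_1$ and $I_2$ be the integrals of $\xi$ over $[0,1]$ and $[1,2]$, and let $w_k=e^{-i\theta I_k}-1$. Then
\begin{gather}
f(2)-f(1)^2=\mathbb E\,w_1w_2-(\mathbb E\,w_1)^2,\\
\mathbb E\,I_1I_2=v(1-e^{-r})^2/r^2\geq0.18\,v .
\end{gather}
We use $|w_k|\leq\theta|I_k|$ and $|w_k+i\theta I_k|\leq\theta^2I_k^2/2$. With the H\"older and Jensen inequalities, these give
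\begin{equation}
|\mathbb E\,w_1w_2+\theta^2\,\mathbb E\,I_1I_2|\leq\theta^3\ell v,\qquad|\mathbb E\,w_1|\leq\theta^2v/2 .
\end{equation}
For $\theta\ell\leq1/20$, it follows that $|f(2)-f(1)^2|\geq\theta^2v/10$.

We choose $\theta=\min\{2s,1/(20\ell)\}$ in case (a) and $\theta=\min\{2x,1/(20\ell)\}$ in case (b). Then
\begin{align}
\text{(a)}\quad&\theta^2v\geq\min\{(2\bar n+1)s^2,1\}/1200,\nonumber\\
\text{(b)}\quad&\theta^2v\geq\min\{\bar n(\bar n+1)x^2,\bar n,1\}/4000 .
\end{align}
By Eqs.~\eqref{eq:dI} and~\eqref{eq:dII},
\begin{equation}
\delta\leq(2\bar n+1)s^2+\min\{\bar n(\bar n+1)x^2,\bar n\}.
\end{equation}
Hence one of the two systems has $\theta^2v\geq\min\{1,\delta\}/8000$. Together with Eq.~\eqref{eq:defect}, this proves Theorem~\ref{th:2}. \hfill$\square$

\end{document}
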